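\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=23.5cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ue}{u_\epsilon}
\newcommand{\Ob}{\overline{\Omega}}

\title{\bf A short proof of the game--theoretical approximation\\
of a doubly nonlinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

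\begin{abstract}
Del Teso, Fuertes Mor\'an and Rossi constructed a two-player game whose values
converge to the viscosity solution of
\[
|\partial_t u|^{p-2}\partial_t u=\Delta_p u,\qquad p>2.
\]
We give a short proof of their theorem. It rests on one error estimate for
their mean value operator, which holds for $C^2$ functions and is uniform
across critical points and changes of sign of the $p$-Laplacian. The boundary
values then require a single stationary barrier, and the game is solved by a
finite induction. In $\Rd$ the same proof gives convergence of the whole family
of values for every bounded uniformly continuous initial datum.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of del Teso,
Fuertes Mor\'an and Rossi \cite{DFR} on the equation
\begin{equation}\label{eq}
|\partial_t u|^{p-2}\partial_t u=\Delta_p u,\qquad
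\Delta_p u=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\quad p>2.
\end{equation}
These authors found an asymptotic mean value formula (AMVF) for $\Delta_p$, and
built from it a dynamic programming principle (DPP) and a zero-sum game. Their
main result says that the game has a value, that this value is the solution of
the DPP, and that it converges to the viscosity solution of the Dirichlet
problem for \eqref{eq}. It is Theorem~\ref{thm:main} below. We keep their
operator, their game and their parameters. The proof changes in four places.

\begin{enumerate}[label=(\roman*)]
\item The AMVF is obtained in \cite[Theorems 3.2--3.5]{DFR} from four
expansions, according to whether the function is $C^2$ or $C^3$ and whether its
gradient may vanish. The convergence proof has to switch between them. We use
the single inequality \eqref{key}, which we prove from Taylor's formula.

\item The two time-dependent barriers of \cite[Lemmas 4.9 and 4.10]{DFR} are
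not needed. The initial condition follows from nonexpansiveness. For the
lateral condition, one step of the DPP preserves a fixed inequality in space.

\item The number of rounds is bounded, so a telescoping sum replaces the
martingales and the optional stopping theorem. We also check that the iterates
of the DPP and the strategies are Borel.

\item The Cauchy problem needs no separate theory. We dispense with the time
interpolants, exponential barriers and approximating balls of
\cite[Section 6]{DFR}. As a result, convergence of the whole family no longer
requires H\"older continuity or decay of the initial datum.
\end{enumerate}

\subsection{Heuristic description of the key estimate}

Put $\alpha=\frac{p-2}{p-1}$ and let $\Delta_p^N=|\nabla\cdot\,|^{2-p}\Delta_p$
be the normalized $p$-Laplacian, written out in \eqref{N}. With signed powers,
\eqref{eq} reads $\partial_tu=|\nabla u|^\alpha(\Delta_p^Nu)^{1-\alpha}$. The
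operator of \cite{DFR} computes this geometric mean as an infimum of arithmetic
means, and approximates $\Delta^N_p\ph$ by a tug-of-war average at a small
scale $s$. The error of that average is of order $\min\{1,s/|\nabla\ph|\}$, so
it is not small near critical points. Taking it out of the infimum multiplies
it by a large weight.

However, the infimum is monotone in its entries, so the error can be left
inside the geometric mean. It then enters only through the product
\[
|\nabla\ph|^{p-2}\min\{1,s/|\nabla\ph|\}.
\]
Since $p>2$, this tends to zero with $s$, uniformly for bounded gradients.
Critical points therefore play no role in the rest of the argument.

\subsection{Related literature}

Tug-of-war games originate in \cite{PSSW,PS}. The expansion of $\Delta_p^N$ is
due to Manfredi, Parviainen and Rossi \cite{MPR}; see \cite{MPRpar} for the
parabolic case. The use of a truncated infimum of arithmetic means comes from
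del Teso and Rossi \cite{DR}. Lemmas~\ref{lem:taylor} and~\ref{lem:amgm} are
variants of estimates in \cite{MPR,DR}, and we prove them in full.

As in \cite{DFR}, we pass to the limit by the method of Barles and Souganidis
\cite{BS}; a general framework for DPPs is developed in \cite{DRR}. The
smoothing argument behind \eqref{time} is used in \cite[Section 6]{DFR} for
regularity in time. The iteration in Section~\ref{sec:prop} and the selection
of moves from a countable set follow Luiro, Parviainen and Saksman \cite{LPS}.

Comparison for \eqref{eq} in bounded domains is due to Hynd and Lindgren
\cite{HL}. Uniqueness in $\Rd$ is left open in \cite{DFR}, but once the
equation is solved for $\partial_tu$ it falls under the classical theory
\cite{CIL,GGIS}. The standard proof is included in Appendix~\ref{app}.

We quote two results, both stated in the appendix. One is the parabolic theorem
on sums \cite{CIL}. The other is comparison for $\Delta_pu=0$ \cite{JLM}, which
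serves only to make the convergence uniform as $t\to\infty$.

\section{Preliminaries and main results}

\paragraph*{Notation.} Throughout, $d\ge1$, $p>2$ and $\e\in(0,1)$. Balls are
open, $\|v\|=\sup_{\Rd}|v|$, matrices carry the operator norm, and $C$ denotes
constants depending only on $d$ and $p$. We write $a_+=\max\{a,0\}$ and
$(a)^s=\operatorname{sgn}(a)|a|^s$. The parameters are
\[
\alpha=\frac{p-2}{p-1},\quad \beta=\frac{p-2}{p+d},\quad
\gamma=\sqrt{2(p+d)},\quad \tau=\frac{\e^2}{2},\quad
m=\e^{\frac{2(p-1)}{3p-4}},\quad M=\e^{-2+\frac2p}.
\]
They satisfy
\begin{equation}\label{powers}
m^{1-\alpha}=\e\, m^{-3\alpha/2}=\e^{\frac{2}{3p-4}},\qquad
M^{-\alpha}=\e^2M^{2-2\alpha}=\e^{2-\frac4p}.
\end{equation}

For a bounded Borel function $v$, set
\begin{align*}
\M_\rho[v](x)&=\frac\beta2\Big(\sup_{B_{\gamma\rho}(x)}v+\inf_{B_{\gamma\rho}(x)}v\Big)
 +(1-\beta)\fint_{B_{\gamma\rho}(x)}v,\\
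H_\e[v](x,c)&=\alpha\sup_{B_{\e^2c^{1-\alpha}}(x)}v
 +(1-\alpha)\M_{\e c^{-\alpha/2}}[v](x),\\
\PP_\e[v](x)&=\max\Big\{v(x),\ \inf_{c\in[m,M]}H_\e[v](x,c)\Big\}.
\end{align*}
The mean value operator of \cite{DFR} is the odd part of $\PP_\e$,
\begin{equation}\label{A}
\A_\e[v]=\tfrac12\big(\PP_\e[v]-\PP_\e[-v]\big).
\end{equation}
The number $\A_\e[v](x)$ depends only on the values of $v$ in $B_{r_\e}(x)$,
where $r_\e=\gamma\e m^{-\alpha/2}=\gamma\e^{\frac{2p-2}{3p-4}}\to0$. Directly
from the definition,
\begin{equation}\label{mono}
v\le w\ \Longrightarrow\ \A_\e[v]\le\A_\e[w],\qquad
\A_\e[Kv+k]=K\A_\e[v]+k\quad(K,k\in\R).
\end{equation}

\subsection{AMVF with a uniform error}

Given $\ph$ of class $C^2$ near $\overline{B_{r_\e}(x)}$, we write
$q=\nabla\ph(x)$, $X=D^2\ph(x)$, $\Lambda=\sup_{B_{r_\e}(x)}|D^2\ph|$ and
\[
\delta(s)=\sup_{B_s(x)}|D^2\ph-X|+\min\Big\{|X|,\frac{s|X|^2}{|q|}\Big\},
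\qquad 0<s\le r_\e .
\]
The minimum is read as $|X|$ if $q=0$. The function $\delta$ is nondecreasing
and $\delta\le3\Lambda$.

\begin{thm}\label{thm:amvf}
We have
$\A_\e[\ph](x)=\ph(x)+\frac{\e^2}{2}(\Delta_p\ph(x))^{\frac1{p-1}}+\e^2E$, where
\begin{equation}\label{key}
|E|\le C\Big(|q|^\alpha\delta(r_\e)^{1-\alpha}
+\e^{\frac2{3p-4}}|q|+\e^{2-\frac4p}\Lambda\Big).
\end{equation}
Furthermore:
\begin{enumerate}[label=(\alph*)]
\item If $\ph$ is $C^2$ in an open set, then $E\to0$ locally uniformly there as
$\e\to0^+$.
\item If $\ph\in C^3$ and $q\ne0$, then
$|E|\le C\e^{2-\frac4p}\Lambda+C\e^{\frac2{3p-4}}
\big(|q|+\sup_{B_{r_\e}(x)}|D^3\ph|+|X|^2/|q|\big)$.
\item In all cases,
$|E|\le C\big(|q|^\alpha\Lambda^{1-\alpha}+\e^{\frac2{3p-4}}|q|
+\e^{2-\frac4p}\Lambda\big)$.
\item If $\ph(x,t)$ is $C^2$ in an open subset of $\R^{d+1}$, then
\begin{equation}\label{parab}
\A_\e[\ph(\cdot,t)](x)-\ph(x,t+\tau)
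=\tau\big((\Delta_p\ph)^{\frac1{p-1}}-\partial_t\ph\big)(x,t)+\e^2\widehat E,
\end{equation}
where $|\widehat E|\le|E|+\e^2\sup_{[t,t+\tau]}|\partial_{tt}\ph(x,\cdot)|$,
and $\widehat E\to0$ locally uniformly.
\end{enumerate}
\end{thm}

This recovers \cite[Theorems 2.4 and 2.6]{DFR}, with the norms taken over the
ball that $\A_\e$ samples. Part (b) is not used later. By \eqref{parab}, a test
function satisfies either viscosity inequality for \eqref{eq} exactly when the
left side of \eqref{parab} has the corresponding sign up to $o(\e^2)$. This is
the characterization of viscosity solutions in \cite[Theorem 2.7]{DFR}.

\subsection{DPP and game in bounded domains}

Let $\Omega\subset\Rd$ be open. We combine the initial datum $u_0$ and the
exterior datum $g$ into one function,
\[
f=u_0\ \text{ in }\Omega,\qquad f=g\ \text{ in }\Rd\setminus\Omega .
\]
With $\Gamma=(\Ob\times\{0\})\cup(\partial\Omega\times[0,\infty))$, the
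Dirichlet problem is
\begin{equation}\label{PDE}
(\partial_tu)^{p-1}=\Delta_pu\ \text{ in }\Omega\times(0,\infty),\qquad
u(x,t)=f(x)\ \text{ on }\Gamma .
\end{equation}
The DPP asks for a function $\ue$ on $\Rd\times(-\tau,\infty)$ such that
\begin{equation}\label{DPP}
\ue(x,t)=\begin{cases}
\A_\e[\ue(\cdot,t-\tau)](x),& x\in\Omega\text{ and }t>0,\\
f(x),&\text{otherwise.}
\end{cases}
\end{equation}

\noindent\textbf{Rules of the game.} While the token is at a point
$x\in\Omega$ and the clock shows $t>0$, the following round is played.
\begin{enumerate}[label=(\Roman*)]
\item A fair coin makes one of the two players the leader.
\item The leader may pass, leaving the token at $x$. Otherwise the opponent
announces $c\in[m,M]$, and one of two things happens.
\begin{itemize}
\item With probability $\alpha$, the leader puts the token anywhere in
$B_{\e^2c^{1-\alpha}}(x)$.
\item With probability $1-\alpha$, the token goes to a point of
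$B_{\gamma\e c^{-\alpha/2}}(x)$. This point is picked by Player~I, picked by
Player~II, or drawn uniformly, with respective probabilities $\beta/2$,
$\beta/2$ and $1-\beta$.
\end{itemize}
\item The clock is set to $t-\tau$.
\end{enumerate}
When play stops, Player~II pays Player~I the value of $f$ at the position of
the token. A strategy prescribes each decision of a player as a Borel function
of everything that has happened before it. The game has a value if
$\sup_{S_{\rm I}}\inf_{S_{\rm II}}$ and $\inf_{S_{\rm II}}\sup_{S_{\rm I}}$ of
the expected payment agree.

\begin{thm}[Main theorem]\label{thm:main}
Let $\Omega$ be open and let $f$ be bounded and Borel.
\begin{enumerate}[label=(\alph*)]
\item Problem \eqref{DPP} has a unique bounded Borel solution $\ue$.
\item The game started at $(x,t)$ has a value, equal to $\ue(x,t)$.
\item Suppose that $f$ is continuous, that $\Omega$ is bounded, and that each
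$x_0\in\partial\Omega$ admits a ball with
$\overline{B_R(z)}\cap\Ob=\{x_0\}$. Then \eqref{PDE} has a unique viscosity
solution $u\in C(\Ob\times[0,\infty))$, and
\[
\ue\to u\quad\text{uniformly in }\Ob\times[0,\infty)\quad\text{as }\e\to0^+ .
\]
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorems 2.8 and 2.9]{DFR}, with the convergence in the global
form stated in \cite[Theorems 4.12 and 5.1]{DFR}. Continuity of $f$ means that
$u_0$ and $g$ are continuous and match on $\partial\Omega$. The matching is
implicit in those statements and cannot be dropped: $\ue(\cdot,0)=f$ for every
$\e$, so a continuous limit exists only if $f$ is continuous on $\Ob$.
\end{rem}

\subsection{DPP and game in the whole space}

Parts (a) and (b) of Theorem~\ref{thm:main} include the case $\Omega=\Rd$,
$f=u_0$. Together with the next result, they contain
\cite[Theorem 2.10]{DFR}. Here $C^\lambda$ means $C^{0,\lambda}$ for
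$\lambda\le1$ and $C^{1,\lambda-1}$ for $1<\lambda\le2$.

\begin{thm}\label{thm:Rd}
Let $\Omega=\Rd$ and let $f$ be bounded and uniformly continuous. Then
\eqref{PDE} has a unique bounded viscosity solution $u$, and $\ue\to u$
uniformly in $\Rd\times[0,T]$ for every $T>0$. The function $u$ is uniformly
continuous, and
\[
\|u(\cdot,t)\|\le\|f\|,\qquad
\|u(\cdot+y,t)-u(\cdot,t)\|\le\|f(\cdot+y)-f\| .
\]
If $f\in C_b^\lambda(\Rd)$ with $\lambda\in(0,2]$, then also
$\|u(\cdot,t)-u(\cdot,s)\|\le C\|f\|_{C^\lambda}|t-s|^{\lambda/2}$.
\end{thm}

\section{Asymptotic expansion for \texorpdfstring{$C^2$}{C2} functions}

Fix a unit vector $e$ with $q=|q|e$; any unit vector will do if $q=0$. Put
\begin{equation}\label{N}
N=\operatorname{tr}X+(p-2)\,Xe\cdot e,\qquad\text{so that}\qquad
\Delta_p\ph(x)=|q|^{p-2}N .
\end{equation}
When $q\ne0$, $N$ is the normalized $p$-Laplacian $\Delta_p^N\ph(x)$.

\begin{lem}\label{lem:taylor}
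If $s=\gamma\rho\le r_\e$, then
$|\M_\rho[\ph](x)-\ph(x)-\rho^2N|\le C\rho^2\delta(s)$.
\end{lem}

\begin{proof}
For $|y|<s$, the increment $\ph(x+y)-\ph(x)$ differs from
$P(y)=q\cdot y+\frac12Xy\cdot y$ by at most $s^2\delta(s)$. So it suffices to
treat $P$ at the origin. Let $|z|\le1$ and $\xi=|z-e|\le2$. Then
$1-e\cdot z\ge\xi^2/2$ and $Xz\cdot z-Xe\cdot e\le2|X|\xi$, whence
\[
P(sz)-P(se)\le-\tfrac12s|q|\xi^2+s^2|X|\xi
\le2s^2\min\Big\{|X|,\frac{s|X|^2}{|q|}\Big\}.
\]
Thus $0\le\sup_{B_s}P-P(se)\le2s^2\delta(s)$. The same holds for $-P$ and $-e$.
Hence $\sup_{B_s}P+\inf_{B_s}P$ is within $2s^2\delta(s)$ of
$P(se)+P(-se)=s^2Xe\cdot e$. Finally,
$\fint_{B_s}P=\frac{s^2\operatorname{tr}X}{2(d+2)}$, and
\[
\frac\beta2s^2Xe\cdot e+(1-\beta)\frac{s^2\operatorname{tr}X}{2(d+2)}=\rho^2N.
\qedhere
\]
\end{proof}

For $a\ge0$ and $b\in\R$, let
\[
\ell_c(a,b)=\alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}b,\qquad
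G_\e(a,b)=\Big(\inf_{c\in[m,M]}\ell_c(a,b)\Big)_+,\qquad
G(a,b)=a^\alpha(b_+)^{1-\alpha}.
\]

\begin{lem}\label{lem:amgm}
We have $0\le G_\e(a,b)-G(a,b)\le m^{1-\alpha}a+M^{-\alpha}b_+$.
\end{lem}

\begin{proof}
If $b\le0$ or $a=0$, then $G=0$ and it is enough to take $c=m$ or $c=M$,
respectively. Otherwise $\ell_c\ge G$ by the inequality of arithmetic and
geometric means, with equality at $c_*=b/a$. The point $c\in[m,M]$ nearest to
$c_*$ satisfies $c^{1-\alpha}\le c_*^{1-\alpha}+m^{1-\alpha}$ and
$c^{-\alpha}\le c_*^{-\alpha}+M^{-\alpha}$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amvf}]
Let $Q=\e^{-2}(\PP_\e[\ph](x)-\ph(x))$ and $D[\ph]=Q-G(|q|,N)$. Since
$(\Delta_p\ph(x))^{\frac1{p-1}}=G(|q|,N)-G(|q|,-N)$, formula \eqref{A} gives
$2E=D[\ph]-D[-\ph]$. It therefore suffices to bound $D[\ph]$. By definition,
$Q=\big(\inf_{c\in[m,M]}\ell_c(a_c,b_c)\big)_+$, where
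\[
a_c=\frac{\sup_{B_{\e^2c^{1-\alpha}}(x)}\ph-\ph(x)}{\e^2c^{1-\alpha}},\qquad
b_c=\frac{\M_{\e c^{-\alpha/2}}[\ph](x)-\ph(x)}{\e^2c^{-\alpha}} .
\]
Taylor's formula, \eqref{powers} and Lemma~\ref{lem:taylor} give
\begin{equation}\label{ab}
c^{1-\alpha}\big|a_c-|q|\big|\le\e^2c^{2-2\alpha}\Lambda\le\e^{2-\frac4p}\Lambda,
\qquad |b_c-N|\le C\delta(\gamma\e c^{-\alpha/2})\le C\delta(r_\e).
\end{equation}
Because $\ell_c$ is increasing in $b$, it follows that
\[
G_\e\big(|q|,N-C\delta(r_\e)\big)-\e^{2-\frac4p}\Lambda\ \le\ Q\ \le\
G_\e\big(|q|,N+C\delta(r_\e)\big)+\e^{2-\frac4p}\Lambda .
\]
We have $|N|+\delta(r_\e)\le C\Lambda$. So, by Lemma~\ref{lem:amgm} and
\eqref{powers}, replacing $G_\e$ by $G$ costs at most
$\e^{\frac2{3p-4}}|q|+C\e^{2-\frac4p}\Lambda$. The inequality
$|G(a,b)-G(a,b')|\le a^\alpha|b-b'|^{1-\alpha}$ now yields \eqref{key}.

(a) Let $\theta=\min\{1,p-2\}$. Since $\min\{1,y\}\le y^\theta$ for $y\ge0$,
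\begin{equation}\label{unif}
\big(|q|^\alpha\delta(r_\e)^{1-\alpha}\big)^{p-1}=|q|^{p-2}\delta(r_\e)
\le|q|^{p-2}\sup_{B_{r_\e}(x)}|D^2\ph-X|+|q|^{p-2-\theta}|X|^{1+\theta}r_\e^\theta .
\end{equation}
No exponent is negative, so the right side tends to zero locally uniformly.

(b) Here \eqref{ab} gives
$c^{-\alpha}|b_c-N|\le C\e m^{-3\alpha/2}
\big(\sup_{B_{r_\e}(x)}|D^3\ph|+|X|^2/|q|\big)$.
This and the first bound in \eqref{ab} control $|Q-G_\e(|q|,N)|$. Apply
Lemma~\ref{lem:amgm} and \eqref{powers}.

(c) Use $\delta\le3\Lambda$ in \eqref{key}.

(d) Expand $\ph(x,t+\tau)$ in $t$. The bounds \eqref{key} and \eqref{unif} for
$\ph(\cdot,t)$ are locally uniform in $t$ as well.
\end{proof}

\section{Dynamic programming principle in bounded domains}

\subsection{Solutions of the DPP and their properties}\label{sec:prop}

In this subsection $\Omega$ is any open set. We first settle measurability.

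\begin{lem}\label{lem:borel}
Let $v$ be bounded and Borel, and let $\eta>0$. Then $\inf_cH_\e[v](\cdot,c)$
is Borel, and hence so is $\A_\e[v]$. There are Borel maps
$x\mapsto c(x)\in[m,M]$ and $(x,r)\mapsto y(x,r)\in B_r(x)$ such that
\[
H_\e[v](x,c(x))<\inf_cH_\e[v](x,c)+\eta,\qquad v(y(x,r))>\sup_{B_r(x)}v-\eta .
\]
\end{lem}

\begin{proof}
As balls are open, $\sup_{B_r(x)}v$ is lower semicontinuous in $(x,r)$ and
$\inf_{B_r(x)}v$ is upper semicontinuous. The average is continuous. Take a
sequence $(y_i,v(y_i))$ dense in the graph of $v$, and let $y(x,r)$ be the
first $y_i\in B_r(x)$ with the required property.

On $\Rd\times[m,M]$ we have $H:=H_\e[v]=H_1+H_2$, with $H_1$ lower and $H_2$
upper semicontinuous. So for each rational $s$ the set
\[
\{H<s\}=\bigcup_{a\in\mathbb Q}\{H_1\le a\}\cap\{H_2<s-a\}
\]
is a countable union of compact sets $K_{s,i}$. Its projection on $\Rd$, which
is $\{\inf_cH<s\}$, is therefore Borel. Enumerate the pairs $(s,i)$. Given $x$,
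take the first pair such that $s<\inf_cH(x,c)+\eta$ and $x$ lies in the
projection of $K_{s,i}$. Set $c(x)=\min\{c:(x,c)\in K_{s,i}\}$. This minimum is
lower semicontinuous on each projection, so $c(\cdot)$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\T v=\A_\e[v]$ in $\Omega$ and $\T v=v$ outside $\Omega$. By
Lemma~\ref{lem:borel} and \eqref{mono}, $\T$ acts on bounded Borel functions
and $\|\T v\|\le\|v\|$. By induction on $n\ge0$, \eqref{DPP} is equivalent to
\[
\ue(\cdot,t)=\T^nf\qquad\text{for }(n-1)\tau<t\le n\tau. \qedhere
\]
\end{proof}

In particular $|\ue|\le\|f\|$. For convenience we put $\ue(\cdot,t)=f$ for all
$t\le0$. Applying \eqref{mono} to $v\le w+\|v-w\|$, as in \cite{CT}, gives
\begin{equation}\label{nonexp}
\|\T v-\T w\|\le\|v-w\| .
\end{equation}
Hence, for every $\phi\in C_b^2(\Rd)$,
\[
\|\T^{k+n}f-\T^kf\|\le\|\T^nf-f\|\le2\|f-\phi\|+n\|\T\phi-\phi\| .
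\]
By Theorem~\ref{thm:amvf}(c),
$\|\T\phi-\phi\|\le C\tau(\|\nabla\phi\|+\|D^2\phi\|)$. Thus, for $s,t\ge0$,
\begin{equation}\label{time}
\|\ue(\cdot,t)-\ue(\cdot,s)\|\le2\|f-\phi\|
+C(|t-s|+\tau)\big(\|\nabla\phi\|+\|D^2\phi\|\big).
\end{equation}
If $f$ is uniformly continuous, then $\|f-\phi\|$ can be made arbitrarily
small, and so
\begin{equation}\label{initial}
\|\ue(\cdot,t)-f\|\to0\qquad\text{as }(\e,t)\to(0,0).
\end{equation}

\subsection{Passage to the limit}

The lateral boundary is handled by one stationary function.

\begin{lem}\label{lem:barrier}
Under the hypotheses of Theorem \ref{thm:main}(c), for every
$x_0\in\partial\Omega$,
\[
\sup_{t\ge0}|\ue(x,t)-f(x_0)|\to0\qquad\text{as }(\e,x)\to(0,x_0),\ x\in\Ob .
\]
\end{lem}

\begin{proof}
Let $B_R(z)$ be an exterior ball at $x_0$ and put $h(x)=R^{-d}-|x-z|^{-d}$.
Then $h(x_0)=0$ and $h>0$ on $\Ob\setminus\{x_0\}$. Also $\nabla h\neq0$ and
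\[
\Delta_p^Nh=-d\big((p-1)(d+1)-(d-1)\big)|x-z|^{-d-2}<0 .
\]
By Theorem~\ref{thm:amvf}(a), $\A_\e[h]\le h$ on $\Ob$ for small $\e$.

Given $\eta>0$, choose $K>0$ with $|f-f(x_0)|<\eta+Kh$ on $\Ob$. By continuity,
this holds in an open set $U\supset\Ob$. Let $\e$ be so small that also
$B_{r_\e}(x)\subset U$ for all $x\in\Omega$. By \eqref{mono}, the property
\[
|v-f(x_0)|\le\eta+Kh\quad\text{in }U
\]
passes from $v$ to $\T v$. So it holds for $\ue(\cdot,t)$ at all times, and the
lemma follows.
\end{proof}

The next lemma is the argument of \cite{BS}. For a uniformly bounded sequence
$v_n$ we use the relaxed limits
\[
\overline v(z)=\limsup_{n\to\infty,\ z'\to z}v_n(z'),\qquad
\underline v(z)=\liminf_{n\to\infty,\ z'\to z}v_n(z'),
\]
where $z'$ ranges over the closure of the space-time domain in question. They
are upper and lower semicontinuous, respectively.

\begin{lem}\label{lem:limit}
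Let $W\subset\R^{d+1}$ be open, $\e_n\to0$ and $\tau_n=\e_n^2/2$. Let $v_n$ be
uniformly bounded Borel functions. Assume that
$v_n(x,t)=\A_{\e_n}[v_n(\cdot,t-\tau_n)](x)$ on each compact subset of $W$ for
all large $n$.
\begin{enumerate}[label=(\alph*)]
\item In $W$, $\overline v$ is a subsolution of \eqref{eq} and $\underline v$
is a supersolution.
\item Let $W=\Omega\times(0,\infty)$, with $\Omega$ bounded or $\Omega=\Rd$.
Suppose that $\overline v=\underline v=f$ on $\Gamma$, with $f$ uniformly
continuous. Then \eqref{PDE} has a unique bounded viscosity solution, and $v_n$
converges to it locally uniformly in $\overline W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\ph\in C^2$, and let $\overline v-\ph$ have a strict maximum over a
closed ball $K\subset W$ at its centre $z_0$. Put $S_n=\sup_K(v_n-\ph)$. Along
a subsequence, $\lim S_n\ge(\overline v-\ph)(z_0)$. Choose
$z_n=(x_n,t_n)\in K$ with $(v_n-\ph)(z_n)\ge S_n-\tau_n^2$. At any cluster
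point of $z_n$ we have $\overline v-\ph\ge\lim S_n$, so $z_n\to z_0$. For large
$n$, \eqref{mono} gives
\[
\ph(z_n)+S_n-\tau_n^2\le v_n(z_n)\le\A_{\e_n}[\ph(\cdot,t_n-\tau_n)](x_n)+S_n .
\]
Cancel $S_n$, divide by $\tau_n$ and use Theorem~\ref{thm:amvf}(d). In the
limit, $\partial_t\ph\le(\Delta_p\ph)^{\frac1{p-1}}$ at $z_0$. For
$\underline v$, apply this to $-v_n$.

(b) By (a) and Lemma~\ref{lem:comparison}, $\overline v\le\underline v$. So the
relaxed limits coincide, which means that $v_n$ converges locally uniformly to
a continuous solution. Uniqueness also follows from
Lemma~\ref{lem:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
\emph{Step 1: bounded times.} The values of $\ue$ on $\Ob$ involve $f$ only
within distance $\gamma$ of $\Omega$. After a cutoff, we may thus assume that
$f$ is uniformly continuous. For any $\e_n\to0$, \eqref{initial} and
Lemma~\ref{lem:barrier} show that both relaxed limits of $u_{\e_n}$ equal $f$
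on $\Gamma$. By Lemma~\ref{lem:limit}(b), the solution $u$ exists and is
unique, and $\ue\to u$ uniformly in $\Ob\times[0,T]$ for every $T$.

\emph{Step 2: large times.} For $x\in\Ob$, let $\overline U(x)$ and
$\underline U(x)$ be the upper and lower limits of $\ue(y,s)$ as
$(\e,y,s)\to(0,x,\infty)$ with $y\in\Ob$. Both equal $f$ on $\partial\Omega$,
by Lemma~\ref{lem:barrier}.

Given $x_0\in\Omega$, take $(\e_n,y_n,s_n)$ realizing $\overline U(x_0)$, and
let $v_n(x,t)=u_{\e_n}(x,t+s_n)$. By Lemma~\ref{lem:limit}(a), $\overline v$ is
a subsolution in $\Omega\times\R$. Moreover
$\overline v(x,t)\le\overline U(x)$, with equality at $(x_0,0)$. A function
$\ph(x)$ that touches $\overline U$ from above at $x_0$ therefore touches
$\overline v$ from above at $(x_0,0)$, and so $\Delta_p\ph(x_0)\ge0$. Thus
$\overline U$ is a viscosity subsolution of $\Delta_pU=0$. Likewise
$\underline U$ is a supersolution.

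By Theorem~\ref{thm:JLM}, $\overline U=\underline U$. Hence $\ue(\cdot,s)$
converges uniformly in $\Ob$ as $(\e,s)\to(0,\infty)$. For each $\eta>0$ there
is then a $T$ such that $|\ue-u_{\e'}|\le\eta$ in $\Ob\times[T,\infty)$ for all
small $\e,\e'$. Let $\e'\to0$ and combine with Step~1.
\end{proof}

\section{The value of the game}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
\emph{Step 1: one round.} Let $v$ be bounded and Borel, and let $\eta>0$. Using
Lemma~\ref{lem:borel}, Player~I adopts the following Borel rule at
$x\in\Omega$. As leader, she passes exactly when
$v(x)\ge\inf_cH_\e[v](x,c)$. When asked for $c$, she minimizes
$H_\e[-v](x,\cdot)$ up to $\eta$. When asked for a point in a ball, she
maximizes $v$ there up to $\eta$.

Let $x'$ be the next position. A point chosen by Player~II gives at least the
infimum of $v$ over the relevant ball. So, whatever he does, the conditional
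expectation of $v(x')$ is at least $\PP_\e[v](x)-\eta$ if she leads, and at
least $-\PP_\e[-v](x)-2\eta$ if he leads. Averaging over the coin,
\[
\EE\big[v(x')\mid\text{all previous rounds}\big]\ge\A_\e[v](x)-2\eta .
\]

\emph{Step 2: all rounds.} Start from $(x_0,t)$ and let
$n=\lceil t/\tau\rceil$. Let $x_k$ be the position after $k$ rounds, with the
token frozen once it has left $\Omega$. The payment is then $f(x_n)$. In round
$k+1$, Player~I uses the rule of Step~1 with $v=\T^{n-k-1}f$. Since $\T v=v$
outside $\Omega$,
\[
\EE\big[\T^{n-k-1}f(x_{k+1})\big]\ge\EE\big[\T^{n-k}f(x_k)\big]-2\eta,
\qquad 0\le k<n .
\]
Summing gives $\EE[f(x_n)]\ge\T^nf(x_0)-2n\eta$ against every strategy of
Player~II. As $\eta$ is arbitrary, $\sup\inf\ge\ue(x_0,t)$. Exchanging the
players and replacing $f$ by $-f$ gives $\inf\sup\le\ue(x_0,t)$. Since always
$\sup\inf\le\inf\sup$, both equal $\ue(x_0,t)$.
\end{proof}

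\section{The problem in the whole space}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Existence, uniqueness and locally uniform convergence follow from
\eqref{initial} and Lemma~\ref{lem:limit}(b).

Suppose that the convergence is not uniform in $\Rd\times[0,T]$. Then there are
$\eta>0$, $\e_n,\e_n'\to0$, $x_n\in\Rd$ and $t_n\in[0,T]$ with
$|u_{\e_n}-u_{\e_n'}|(x_n,t_n)\ge\eta$. Along a subsequence, $f(\cdot+x_n)$
converges locally uniformly to a bounded uniformly continuous function
$\tilde f$. By \eqref{initial} and Lemma~\ref{lem:limit}(b), both
$u_{\e_n}(\cdot+x_n,\cdot)$ and $u_{\e_n'}(\cdot+x_n,\cdot)$ converge locally
uniformly to the solution with datum $\tilde f$. Evaluating at $(0,t_n)$ gives
a contradiction.

The first two estimates follow from $|\ue|\le\|f\|$ and from \eqref{nonexp},
because $\T=\A_\e$ commutes with translations. Letting $\e\to0$ in
\eqref{time} gives
\[
\|u(\cdot,t)-u(\cdot,s)\|\le2\|f-\phi\|+C|t-s|\big(\|\nabla\phi\|+\|D^2\phi\|\big),
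\]
so $u$ is uniformly continuous in time as well as in space. Finally, let
$f\in C_b^\lambda$, and let $\phi$ be its mollification at scale $\sigma\le1$
with an even kernel. Then
\[
\|f-\phi\|\le C\sigma^\lambda\|f\|_{C^\lambda},\qquad
\|\nabla\phi\|+\|D^2\phi\|\le C\sigma^{\lambda-2}\|f\|_{C^\lambda}.
\]
If $0<|t-s|\le1$, take $\sigma=|t-s|^{1/2}$. If $|t-s|>1$, use $|u|\le\|f\|$.
\end{proof}

\appendix
\section{Viscosity solutions}\label{app}

Equation \eqref{eq} is equivalent to $\partial_tu=F(\nabla u,D^2u)$, where
$F(q,X)=(|q|^{p-2}N)^{\frac1{p-1}}$ and $N$ is given by \eqref{N}. Since $p>2$,
the function $F$ is continuous, also at $q=0$, and it is nondecreasing in $X$.

An upper semicontinuous function $v$ is a \emph{subsolution} if, for every
$\ph\in C^2$, we have $\partial_t\ph\le F(\nabla\ph,D^2\ph)$ at each local
maximum $z_0$ of $v-\ph$. It is enough to test at strict maxima, as one sees by
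adding $|z-z_0|^4$ to $\ph$. A function $w$ is a \emph{supersolution} if $-w$
is a subsolution. A \emph{viscosity solution} of \eqref{PDE} is a bounded
continuous function on $\Ob\times[0,\infty)$ that is both and equals $f$ on
$\Gamma$.

\begin{rem}
In \cite{DFR}, test functions are required to touch only for $t\le t_0$. This
gives the same solutions, by a well-known argument (cf.\ \cite{J}). Let $u$ be
a continuous subsolution in our sense, and let $u-\ph$ have a strict local
maximum at $(x_0,t_0)$ relative to $\{t\le t_0\}$. As $\kappa\to0^+$, the
function $u-\ph-\kappa/(t_0-t)$ has local maxima in $\{t<t_0\}$ that tend to
$(x_0,t_0)$. At these points
$\partial_t\ph\le\partial_t\ph+\kappa/(t_0-t)^2\le F(\nabla\ph,D^2\ph)$, and we
pass to the limit. The converse is immediate.
\end{rem}

We use the parabolic theorem on sums in the following form. It is obtained by
applying the cited theorem to $v-\kappa|x|^2$ and $-w$ and subtracting the two
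viscosity inequalities, and it holds for any continuous $F$.

\begin{thm}[{\cite[Theorem 8.3]{CIL}}]\label{thm:sums}
Let $v$ be a subsolution and $w$ a supersolution in $\Omega\times(0,\infty)$,
and let $j,\kappa,\sigma>0$. Suppose that
\[
\Phi(x,y,t)=v(x,t)-w(y,t)-\tfrac j2|x-y|^2-\kappa|x|^2-\sigma t
\]
has a maximum at $(x,y,t)\in\Omega\times\Omega\times(0,\infty)$, and put
$q=j(x-y)$. Then there are symmetric matrices $X\le Y$ with $|X|,|Y|\le3j$ and
\[
\sigma\le F(q+2\kappa x,X+2\kappa I)-F(q,Y).
\]
\end{thm}

\begin{lem}\label{lem:comparison}
Let $\Omega$ be a bounded open set or $\Rd$, and let $f$ be uniformly
continuous. Let $v$ and $-w$ be bounded and upper semicontinuous on
$\Ob\times[0,\infty)$, with $v$ a subsolution and $w$ a supersolution in
$\Omega\times(0,\infty)$. If $v\le f\le w$ on $\Gamma$, then $v\le w$.
\end{lem}

\begin{proof}
Otherwise there are $(x_0,t_0)$ and $\sigma>0$ with
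$(v-w)(x_0,t_0)\ge\sigma(1+t_0+|x_0|^2)$. For $j\ge1$ and $0<\kappa<\sigma$,
the function $\Phi$ attains a maximum over $\Ob\times\Ob\times[0,\infty)$, and
this maximum is at least $\sigma$. At a maximum point $(x,y,t)$, the quantities
$j|x-y|^2$, $\kappa|x|^2$ and $t$ are bounded independently of $j$ and
$\kappa$.

For large $j$, uniformly in $\kappa$, neither $(x,t)$ nor $(y,t)$ lies on
$\Gamma$. Indeed, $t=0$ would give $\sigma\le f(x)-f(y)$, contrary to uniform
continuity. If $x$ or $y$ lay on $\partial\Omega$ along a sequence
$j\to\infty$, compactness and semicontinuity would give a point of $\Gamma$
where $v-w\ge\sigma$.

Fix such a $j$. By Theorem~\ref{thm:sums} and the monotonicity of $F$,
\[
\sigma\le F(q+2\kappa x,X+2\kappa I)-F(q,X).
\]
As $\kappa\to0$, both $q$ and $X$ stay bounded and $\kappa x\to0$. The right
side thus tends to zero, a contradiction.
\end{proof}

The last result is used only in Step~2 of the proof of
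Theorem~\ref{thm:main}(c).

\begin{thm}[{\cite[Theorem 2.7]{JLM}}]\label{thm:JLM}
Let $\Omega$ be bounded and open. Let $U$ and $-V$ be bounded and upper
semicontinuous on $\Ob$, with $U$ a viscosity subsolution and $V$ a viscosity
supersolution of $\Delta_pu=0$ in $\Omega$. If $U\le V$ on $\partial\Omega$,
then $U\le V$ in $\Omega$.
\end{thm}

\end{document}
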